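\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mean}{\operatorname*{mean}}

\title[Invertible $\sigma$--harmonic mappings]{Invertible $\sigma$--harmonic mappings: concave points and a minimum principle for the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize, by conditions at the concave boundary points, the planar $\sigma$--harmonic mappings that are homeomorphisms. The coefficients are only measurable and the Dirichlet datum is any homeomorphism onto a Jordan curve. For Dini continuous coefficients we obtain a first order criterion and a minimum principle for the Jacobian, and we show that the Dini condition is sharp for both.
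\end{abstract}
\maketitle

\section{Introduction}

Throughout, $B$ is the open unit disk of $\R^2\simeq\mathbb C$, and $\sigma$ is a measurable field of $2\times2$ matrices, not necessarily symmetric, such that for some $K\ge1$
\begin{equation}\label{ell}
\sigma(x)\xi\cdot\xi\ge K^{-1}|\xi|^2,\qquad \sigma^{-1}(x)\xi\cdot\xi\ge K^{-1}|\xi|^2\qquad (x\in B,\ \xi\in\R^2).
\end{equation}
A mapping is \emph{$\sigma$--harmonic} if its components are weak solutions of ${\rm div}(\sigma\nabla u)=0$. Let $\Phi$ be an orientation preserving homeomorphism of $\partial B$ onto the boundary $\gamma$ of a Jordan domain $D$, and let $U=(u^1,u^2)\in W^{1,2}_{loc}(B;\R^2)\cap C(\overline B;\R^2)$ solve
\begin{equation}\label{main}
{\rm div}(\sigma\nabla u^i)=0\ \text{ in }B,\quad i=1,2,\qquad U=\Phi\ \text{ on }\partial B .
\end{equation}
We write $u_\xi=\xi\cdot U$. Our subject is the following question.

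\emph{What exactly has to be checked at the boundary for $U$ to be invertible, and how small can its Jacobian then be?}

If $D$ is convex, nothing has to be checked. For $\sigma=I$ this is the Rad\'o--Kneser--Choquet Theorem \cite{Kn,Ch,Du}; for variable coefficients see \cite{BMN,AN01,AN09b}. Without convexity $U$ may fail to be invertible \cite{Ch}. Alessandrini and Nesi proved, first for $\sigma=I$ \cite{AN09a} and then for $\sigma\in C^\alpha(\overline B)$ \cite[Theorem 1.1]{AN}, that if $\Phi$ is a diffeomorphism and $U\in C^1(\overline B;\R^2)$, then $U$ is a diffeomorphism of $\overline B$ onto $\overline D$ exactly when $\det DU>0$ on $\partial B$. They also showed that this need only be tested over the part $\gamma_{nc}$ of $\gamma$ interior to the convex hull of $D$. When $\sigma$ is locally H\"older continuous and $\Phi$ is a homeomorphism, they showed that local injectivity at every boundary point suffices.

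The other boundary criteria known to us concern $\sigma=I$. Kalaj \cite{K11,K15} treated Lipschitz data on Dini smooth curves, assuming the strict positivity of a normal derivative. Kovalsky et al.\ \cite{KAD} treated piecewise $C^1$ data under a strict cone condition. Smooth multiply connected domains are covered by the recent work of Kalaj and Zhong \cite{KZ}.

We shall assume no regularity of $\sigma$, $\Phi$ or $\gamma$, and test only the following points.

\begin{definition}\label{conc}
Let $P\in\partial B$ and $|\xi|=1$. We call $(P,\xi)$ a \emph{concave pair}, and $P$ a \emph{concave point}, if there are a neighborhood $\mathcal N$ of $\Phi(P)$ and a closed disk $\Delta$ such that $\mathcal N\setminus D\subset\Delta$, $\Phi(P)\in\partial\Delta$, and $\xi$ is the outer normal to $\Delta$ at $\Phi(P)$.
\end{definition}

Concave points are mapped into $\gamma_{nc}$, so there are none if $D$ is convex. If $\gamma$ is of class $C^2$, its curvature at the image of a concave point is nonpositive, and $\xi$ is the inner normal to $D$. Our main result is the following.

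\begin{theorem}\label{A}
Let $\sigma$ be measurable and satisfy \eqref{ell}. The following are equivalent.
\begin{enumerate}
\item[(i)] $U$ is a homeomorphism of $\overline B$ onto $\overline D$.
\item[(ii)] Every concave point has a neighborhood $G$ such that $\det DU\ge0$ almost everywhere in $G\cap B$.
\item[(iii)] There is no concave pair $(P,\xi)$ such that $u_\xi$ has a local maximum at $P$ relative to $\overline B$.
\end{enumerate}
\end{theorem}

In particular, $U$ is a homeomorphism if and only if $\det DU\geq 0$ almost everywhere near $\partial B$. The theorem also holds in multiply connected domains (Theorem \ref{gen}). Condition (iii) is a continuous counterpart of the conditions at reflex vertices found for Tutte embeddings in \cite{GGT,KAD}.

For the next results we assume that $\sigma$ is \emph{Dini continuous}, that is,
\begin{equation}\label{dini}
|\sigma(x)-\sigma(y)|\le\omega(|x-y|)\quad (x,y\in\overline B),\qquad \mathcal I=\int_0^2\frac{\omega(t)}t\,dt<\infty,
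\end{equation}
with $\omega$ continuous and nondecreasing. Solutions are then of class $C^1$ in $B$ \cite{DK}. The datum $\Phi$ is still an arbitrary homeomorphism.

\begin{theorem}\label{Bth}
Assume \eqref{ell} and \eqref{dini}. For every concave pair $(P,\xi)$ the limit
\[
\partial_\nu u_\xi(P)=\lim_{r\to1^-}\frac{u_\xi(P)-u_\xi(rP)}{1-r}
\]
exists in $(-\infty,+\infty]$. The mapping $U$ is a homeomorphism of $\overline B$ onto $\overline D$ if and only if $\partial_\nu u_\xi(P)\le0$ for every concave pair.
\end{theorem}

\begin{theorem}\label{C}
Assume \eqref{ell} and \eqref{dini}. If $U$ is any one--to--one $\sigma$--harmonic mapping in $B$, then $\det DU$ never vanishes in $B$, and
\begin{equation}\label{minp}
\inf_B|\det DU|\ \ge\ e^{-C\mathcal I}\,\liminf_{|x|\to1}|\det DU(x)|,
\end{equation}
where $C$ depends only on $K$.
\end{theorem}

For H\"older coefficients, the nonvanishing of the Jacobian is the version of Lewy's Theorem proved in \cite{AN18}. The lower bound in \cite{AN15} requires a convex target and depends on quantitative information about $\Phi$, whereas the constant in \eqref{minp} does not depend on $U$ at all. In the setting of \cite{AN} we obtain the following.

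\begin{corollary}\label{cor}
Assume \eqref{ell} and \eqref{dini}. Let $\Phi$ be a $C^1$ diffeomorphism and $U\in C^1(\overline B;\R^2)$.
\begin{enumerate}
\item[(a)] $U$ is a homeomorphism of $\overline B$ onto $\overline D$, and a diffeomorphism of $B$ onto $D$, if and only if $\det DU\ge0$ at every concave point.
\item[(b)] $U$ is a diffeomorphism of $\overline B$ onto $\overline D$ if and only if $\det DU(P)>0$ at every $P\in\partial B$ such that $D$ has no local supporting line at $\Phi(P)$. In this case $\min_{\overline B}\det DU\ge e^{-C\mathcal I}\min_{\partial B}\det DU$.
\end{enumerate}
\end{corollary}

Theorem \ref{A} is proved in Section \ref{S2} and Theorem \ref{Bth} in Section \ref{S3}. Section \ref{S4} contains the proofs of Theorem \ref{C} and Corollary \ref{cor}; they rest on a Koebe type theorem for measurable coefficients, Proposition \ref{koebe}. In Section \ref{S5} we show that Theorems \ref{Bth} and \ref{C} fail for every concave modulus that is not Dini, and that \eqref{minp} is optimal up to the value of $C$, which our proof does not make explicit. There we also disprove a conjecture of Kalaj \cite{K11} and prove it for Lipschitz data.

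\section{The measurable case}\label{S2}

Let $J$ be the rotation by $\pi/2$. On a disk where $U$ is $\sigma$--harmonic, choose stream functions $v^i$, that is, $\nabla v^i=J\sigma\nabla u^i$, and set $f_\xi=u_\xi+i(\xi_1v^1+\xi_2v^2)$. By \eqref{ell},
\begin{equation}\label{qr}
\det Df_\xi=\sigma\nabla u_\xi\cdot\nabla u_\xi,\qquad |Df_\xi|^2\le2K\det Df_\xi ,
\end{equation}
so $f_\xi$ is $2K$--quasiregular. By a \emph{linear family} on a disk, or on the plane, we mean any family $\{f_\xi\}_{\xi\in\R^2}$, linear in $\xi$, such that $f_\xi$ is $2K$--quasiregular and nonconstant for $\xi\neq0$; compare \cite{BDIS}. Its \emph{associated mapping} $U$ is defined by $\xi\cdot U={\rm Re}\,f_\xi$. From now on $\xi\ne0$.

We use the following standard facts, see \cite[Chapters 3 and 5]{AIM}.
\begin{enumerate}
\item[(Q1)] A nonconstant quasiregular mapping $f$ on a disk, or on the plane, equals $F\circ\chi$, with $F$ holomorphic and $\chi$ a quasiconformal homeomorphism of that domain onto itself. Thus near each $x_0$ we have $f-f(x_0)=\zeta^m$ in a topological coordinate $\zeta$, for some \emph{multiplicity} $m\ge1$. In particular, solutions satisfy the strong maximum principle and unique continuation.
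\item[(Q2)] Locally bounded families of $2K$--quasiregular mappings are normal, and their limits are $2K$--quasiregular. A nonconstant limit of one--to--one mappings is one--to--one.
\item[(Q3)] If quasiregular mappings $g_n$ converge locally uniformly, on a disk or on the plane, to a one--to--one quasiregular mapping, then on each compact subset $g_n$ is one--to--one for large $n$. This follows from the argument principle.
\item[(Q4)] If $f$ is $2K$--quasiconformal in $B_{2R}(x)$, then it is quasisymmetric in $\overline{B_R(x)}$, with a modulus depending only on $K$. Hence, for every disk $B'\subset B_R(x)$ of radius at least $\theta R$, we have $({\rm diam}\,f(B_R(x)))^2\le C(K,\theta)\,|f(B')|$.
\end{enumerate}

The first lemma is essentially \cite[Theorem 3]{AN01}.

\begin{lemma}\label{loc}
Let $\{f_\xi\}$ be a linear family with associated mapping $U$. Then $U$ is one--to--one on any set on which all the $f_\xi$ are. Moreover, for each point $x_0$ the following are equivalent:
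\begin{enumerate}
\item[(a)] $U$ is one--to--one near $x_0$;
\item[(b)] every $f_\xi$ has multiplicity one at $x_0$;
\item[(c)] there is a neighborhood of $x_0$ on which all the $f_\xi$ are one--to--one.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U(a)=U(b)$, choose $\xi\ne0$ annihilating the linear form $\xi\mapsto{\rm Im}(f_\xi(a)-f_\xi(b))$. Then $f_\xi(a)=f_\xi(b)$. This proves the first claim, and that (c) implies (a).

If (a) holds, $U$ is a homeomorphism between neighborhoods of $x_0$ and $U(x_0)$, so the level set of $u_\xi$ through $x_0$ is locally an arc. Since $\{{\rm Re}\,\zeta^m=0\}$ consists of $2m$ rays, (b) follows.

If (c) fails, there are unit vectors $\xi_n\to\xi$ and points $a_n\ne b_n$ tending to $x_0$ with $f_{\xi_n}(a_n)=f_{\xi_n}(b_n)$. By (Q3), $f_\xi$ is not one--to--one on any disk about $x_0$, so (b) fails.
\end{proof}

We prove Theorem \ref{A} in a more general form. The idea is to extend $U$ by a homeomorphism of the exterior. Under (iii) the extension is a saddle map in the sense of \cite{PS}, and Kneser's argument \cite{Kn} applies to it in the whole plane.

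\begin{theorem}\label{gen}
Let $\Omega$ be a bounded domain which is the interior of its closure, let $\Psi$ be an orientation preserving homeomorphism of $\R^2$ onto itself, and let $D=\Psi(\Omega)$, $\Phi=\Psi|_{\partial\Omega}$. Let $\sigma$ satisfy \eqref{ell} in $\Omega$, and let $U\in W^{1,2}_{loc}(\Omega;\R^2)\cap C(\overline\Omega;\R^2)$ be $\sigma$--harmonic, with $U=\Phi$ on $\partial\Omega$. Then {\rm(i)}, {\rm(ii)} and {\rm(iii)}, with $\Omega$ in place of $B$, are equivalent.
\end{theorem}
\begin{proof}
Let $W=U$ in $\overline\Omega$ and $W=\Psi$ elsewhere. Then $W$ is continuous and proper. Since $\partial D$ does not lie on a line, no $u_\xi$ is constant. By (Q1), no $u_\xi$ has a local maximum in $\Omega$, and $\{f_\xi\}$ is a linear family on each disk in $\Omega$. Note also that
\begin{equation}\label{deg}
\deg(U,\Omega,y)=\deg(\Psi,\Omega,y)=\begin{cases}1,&y\in D,\\0,&y\notin\overline D.\end{cases}
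\end{equation}

\emph{(i) implies (ii).} By \eqref{deg}, $U$ preserves orientation. It is differentiable almost everywhere, because the $f_\xi$ are, and at such points $\det DU\ge0$.

\emph{(ii) implies (iii).} Suppose that $(P,\xi)$ is a concave pair and that $u_\xi$ has a local maximum at $P$. Then $w=\xi\cdot W$ has a \emph{strict} local maximum at $P$. Indeed, in $\Omega$ this follows from the strong maximum principle, while the points outside $\Omega$ near $P$ are mapped injectively into $\Delta$.

Choose a disk $G$ centered at $P$ such that $\max_{\partial G}w<w(P)$ and $\det DU\ge0$ almost everywhere in $G\cap\Omega$. Since $\Phi(P)$ is a limit of points outside $\overline D$, there is a closed disk $Y\subset\Psi(G)\setminus\overline D$ on which $\xi\cdot y>\max_{\partial G}w$. Each $y\in Y$ is joined to infinity by a ray that misses $W(\partial G)$. Hence
\[
0=\deg(W,G,y)=\deg(U,G\cap\Omega,y)+\deg(\Psi,G\setminus\overline\Omega,y)=\deg(U,G\cap\Omega,y)+1 .
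\]
Let $\eta\ge0$ be smooth, supported in $Y$, with integral one. Then $\eta\circ U$ has compact support in $G\cap\Omega$. The integral formula for the degree, which extends to continuous $W^{1,2}_{loc}$ mappings by mollification, gives $\int_{G\cap\Omega}\eta(U)\det DU=-1$. This is a contradiction.

\emph{(iii) implies (i).} We proceed in three steps.

\emph{Step 1. Every set $\{\xi\cdot W>t\}$ is connected.} Suppose first that such a set has a bounded component $G$. Then $\xi\cdot W=t$ on $\partial G$. For large $R$, the function
\[
|W+R\xi|^2=R^2|\xi|^2+2R\,\xi\cdot W+|W|^2
\]
therefore attains its maximum over $\overline G$ at a point $P\in G$. Let $\Delta$ be the closed disk centered at $-R\xi$ with $W(P)$ on its boundary, and let $\xi'$ be its outer normal there. We have $W(G)\subset\Delta$, so $\xi'\cdot W$ has a local maximum at $P$. This excludes $P\in\Omega$. It also excludes $P\notin\overline\Omega$, because $W$ is open there. Thus $P\in\partial\Omega$. The neighborhood $\mathcal N=\Psi(G)$ of $\Phi(P)$ satisfies $\mathcal N\setminus D=W(G\setminus\Omega)\subset\Delta$. So $(P,\xi')$ is a concave pair, contrary to (iii).

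All components are thus unbounded. For large $R$ the set $\{|y|>R,\ \xi\cdot y>t\}$ is connected and misses $W(\overline\Omega)\cup\overline D$, so its preimage under $W$ is connected. Since $W$ is proper, every component meets this preimage. Hence there is only one.

\emph{Step 2. $U$ is locally one--to--one in $\Omega$.} Otherwise, by Lemma \ref{loc}, for some $\xi$ and $x_0\in\Omega$ we have $u_\xi-t={\rm Re}\,\zeta^m$ near $x_0$, with $m\ge2$. Take short segments, in the coordinate $\zeta$, issuing from $x_0$ along the bisectors of two different positive sectors. By Step 1 they can be joined by a simple arc in $\{\xi\cdot W>t\}$. Passing to a subarc, we obtain a Jordan curve in $\{\xi\cdot W>t\}\cup\{x_0\}$ which coincides with the two segments near $x_0$. Each of its two sides contains points of a negative sector. So $\{\xi\cdot W<t\}$ is disconnected, contrary to Step 1 applied to $-\xi$.

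\emph{Step 3.} Now $U$ is a local homeomorphism of the connected set $\Omega$, so its local degree is constantly $1$ or constantly $-1$. By \eqref{deg}, each point of $D$ has exactly one preimage, and the points outside $\overline D$ have none. Being open, $U(\Omega)$ lies in the interior of $\overline D$, which is $D$. Thus $U$ is a continuous bijection of $\overline\Omega$ onto $\overline D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the Schoenflies Theorem, $\Phi$ extends to an orientation preserving homeomorphism $\Psi$ of the plane, and $\Psi(B)=D$. Apply Theorem \ref{gen}.
\end{proof}

\section{Proof of Theorem \ref{Bth}}\label{S3}

We need the boundary point lemma together with its converse. For the lemma itself, with Dini coefficients, see \cite{ApN}. In the plane both follow from the Teichm\"uller--Wittich--Belinskii Theorem \cite[Chapter V, \S6]{LV}: \emph{if a quasiconformal mapping $\chi$ of the plane has complex dilatation $\mu$, and $|\mu(z)|\,|z-z_0|^{-2}$ is integrable near $z_0$, then $\chi$ has a finite nonzero complex derivative at $z_0$.}

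\begin{lemma}\label{hopf}
Assume \eqref{ell} and \eqref{dini}. Let $u\in W^{1,2}_{loc}(B)\cap C(\overline B)$ be a nonconstant solution of ${\rm div}(\sigma\nabla u)=0$ such that $u|_{\partial B}$ has a local maximum at $P$. Then $\partial_\nu u(P)$ exists in $(-\infty,+\infty]$. It is positive if and only if $u$ has a local maximum at $P$ relative to $\overline B$.
\end{lemma}
\begin{proof}
First let $\sigma=I$. Poisson's formula gives
\[
\frac{u(P)-u(z)}{1-|z|}=\frac{1+|z|}{2\pi}\int_{\partial B}\frac{u(P)-u(\zeta)}{|\zeta-z|^2}\,|d\zeta| .
\]
The integrand is nonnegative for $\zeta$ near $P$. By Fatou's Lemma, the lower limit of this quotient as $z\to P$ is at least
\begin{equation}\label{ellform}
\ell=\frac1\pi\int_{\partial B}\frac{u(P)-u(\zeta)}{|\zeta-P|^2}\,|d\zeta|\in(-\infty,+\infty].
\end{equation}
In a nontangential region $|\zeta-P|\le C|\zeta-z|$. So the quotient has nontangential limit $\ell$, by dominated convergence if $\ell$ is finite. If $\ell>0$, then $u<u(P)$ in $B$ near $P$. Conversely, a local maximum at $P$ gives $\ell>0$ by the classical Hopf Lemma.

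In general, let $T$ be the inverse square root of the symmetric part of $\sigma(P)$. In the variable $y=Tx$, the function $u$ solves the equation with matrix $T\sigma T^{T}$ in the ellipse $T(B)$. Subtracting a constant antisymmetric matrix does not change the equation. So we may use a uniformly elliptic matrix $\sigma'$ with $|\sigma'(Tx)-I|\le C\omega(|x-P|)$. Let $v$ be the stream function of $u$ relative to $\sigma'$. Then $f=u+iv$ is quasiregular, and
\[
2|f_{\bar y}|=|(\sigma'-I)\nabla u|,\qquad 2|f_y|=|(\sigma'+I)\nabla u|\ge|\nabla u| .
\]
Hence its complex dilatation is bounded in modulus by $|\sigma'-I|$.

Let $\psi:T(B)\to B$ be a Riemann mapping; it extends conformally across the ellipse. By (Q1), $f\circ\psi^{-1}=F\circ\chi_0$, where we may take $\chi_0(0)=0$. Extend $\chi_0$ to the plane by reflection in $\partial B$. Near $P'=\psi(TP)$ its dilatation is at most $C\omega(C|z-P'|)$. By \eqref{dini} and the theorem quoted above, $\chi_0$ has a nonzero complex derivative at $P'$.

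Thus $u=h\circ\chi$, where $h={\rm Re}\,F$ is harmonic in $B$ and continuous on $\overline B$, and $\chi=\chi_0\circ\psi\circ T$ is a homeomorphism of $\overline B$ with an invertible differential at $P$. This differential maps the tangent line to $\partial B$ at $P$ onto the one at $\chi(P)$. Consequently $\chi(rP)\to\chi(P)$ nontangentially, and $(1-|\chi(rP)|)/(1-r)$ has a finite positive limit. The first part of the proof, applied to $h$ at $\chi(P)$, gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bth}]
If $(P,\xi)$ is a concave pair, then $\gamma$ lies in $\Delta$ near $\Phi(P)$. So $u_\xi|_{\partial B}$ has a local maximum at $P$. By Lemma \ref{hopf}, $\partial_\nu u_\xi(P)$ exists, and the stated condition is equivalent to (iii) of Theorem \ref{A}.
\end{proof}

\begin{remark}
Kalaj \cite{K11,K15} also allows weakly monotone data. For these, (iii) still implies that $U$ maps $B$ homeomorphically onto $D$, and hence so does the condition in Theorem \ref{Bth}. Indeed, write $\Phi(e^{i\theta})=\Psi(e^{i\varphi(\theta)})$, with $\Psi$ as above, $\varphi$ continuous and nondecreasing, and $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. For $r\ge1$ define
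\[
W(re^{i\theta})=\Psi\big(re^{i(\varphi(\theta)/r+(1-1/r)\theta)}\big).
\]
This maps $\R^2\setminus\overline B$ homeomorphically onto $\R^2\setminus\overline D$. In Step 1 of the proof of Theorem \ref{gen}, the component $G$ contains the whole arc $\Phi^{-1}(\Phi(P))$. By compactness, $W(G\setminus B)$ contains all points of $\R^2\setminus D$ near $\Phi(P)$, so $(P,\xi')$ is again a concave pair. The rest of Steps 1--3 applies unchanged in $B$.
\end{remark}

\section{A minimum principle}\label{S4}

For harmonic diffeomorphisms, $\log|\det DU|$ is superharmonic (see \cite{Ma}). We shall show that, for variable coefficients, an averaged Jacobian satisfies the corresponding mean value inequality up to an error of order $\omega$. To make the error independent of $U$, we need a substitute for the compactness theorem of Clunie and Sheil-Small \cite{CS} for univalent harmonic mappings. We derive it from the following Liouville type lemma. We write $d(x)=1-|x|$.

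\begin{lemma}\label{liou}
Let $\{f_\xi\}$ be a linear family on the plane whose associated mapping $U$ is one--to--one. Then every $f_\xi$ is one--to--one.
\end{lemma}
\begin{proof}
The mapping $U$ is a homeomorphism onto a domain $D$. It suffices to prove that $D$ is convex. For then each nonempty level set of ${\rm Re}\,f_\xi$ is homeomorphic to an interval. On it ${\rm Im}\,f_\xi$ is locally one--to--one, by Lemma \ref{loc}, and therefore strictly monotone.

Suppose that $D$ is not convex. Since any two of its points are joined by a polygonal path in $D$, there are noncollinear points $a,b,c$ with $[a,b]\cup[b,c]\subset D$ and $[a,c]\not\subset D$. Moving $a$ and $c$ slightly away from $b$, we may assume that the closed triangle $\mathcal T$ with these vertices has an interior point $Q\notin D$. Let $\ell$ be the affine function with $\ell(a)=\ell(c)=0$ and $\ell(b)=1$. Put $u=\ell\circ U$, and
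\[
p=u\ \text{ on }U^{-1}(\mathcal T),\qquad p=0\ \text{ elsewhere}.
\]
Then $0\le p\le1$. Outside the compact set $\Lambda=U^{-1}([a,b]\cup[b,c])$, the function $p$ coincides locally with $u$, with $\max\{u,0\}$, or with $0$.

By (Q1), $u=h\circ\chi$, with $h$ harmonic in the plane and $\chi$ a homeomorphism of the plane. Choose $R$ with $\chi(\Lambda)\subset B_R(0)$. Then $q=p\circ\chi^{-1}$ is bounded, locally Lipschitz and subharmonic in $\{|\zeta|>R\}$. Use Caccioppoli's inequality $\int\eta^2|\nabla q|^2\le4\int q^2|\nabla\eta|^2$, with $\eta$ equal to one on $\{2R\le|\zeta|\le\rho\}$ and supported in $\{R<|\zeta|<2\rho\}$. We can keep $\int|\nabla\eta|^2$ bounded as $\rho\to\infty$, so
\begin{equation}\label{fin}
\int_{|\zeta|>2R}|\nabla q|^2<\infty .
\end{equation}

Now consider a circle $|\zeta|=r>R$. The function $h$ vanishes at $\chi(U^{-1}(a))$, which is inside this circle. So $h\le0$ at some point of the circle, and there $q=0$. Next, follow the segment from $b$ to $Q$ until it first leaves $D$. Its image under $\chi\circ U^{-1}$ is a curve which starts in $B_R(0)$ and tends to infinity, and on which $q\ge\ell(Q)>0$. Thus $q$ oscillates by at least $\ell(Q)$ on the circle. For almost every $r>R$ we obtain $\int_{|\zeta|=r}|\nabla q|^2\,|d\zeta|\ge\ell(Q)^2/(2\pi r)$, which contradicts \eqref{fin}.
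\end{proof}

\begin{proposition}\label{koebe}
There is $\kappa\in(0,1]$, depending only on $K$, with the following property. If $\{f_\xi\}$ is a linear family on $B$ whose associated mapping is one--to--one, then every $f_\xi$ is one--to--one in $B_{\kappa d(x)}(x)$, for every $x\in B$.
\end{proposition}
\begin{proof}
We rescale in the manner of Zalcman \cite{Z}. Let $s(x)$ be the largest $s\le d(x)$ such that all the $f_\xi$ are one--to--one in $B_s(x)$. This function is $1$--Lipschitz, and it is positive by Lemma \ref{loc}. By restriction and scaling, it suffices to bound $s(0)$ from below.

Suppose that $s_n(0)\to0$ for a sequence of families $\{f^n_\xi\}$. Let $x_n$ maximize $(\frac12-|x|)/s_n(x)$ over $|x|\le\frac12$, with maximum $M_n$, and put $r_n=s_n(x_n)$. Then $M_n\to\infty$, $r_n\to0$, and $s_n(x)\ge r_n/2$ whenever $|x-x_n|\le M_nr_n/2$. Pass to the variable $z=(x-x_n)/r_n$. The families are now defined on disks exhausting the plane. Every $f^n_\xi$ is one--to--one in $B_1(0)$ and in each $B_{1/2}(z)$ with $|z|\le M_n/2$. For large $n$, some $f^n_{\xi_n}$ is not one--to--one in $B_2(0)$.

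Subtract constants so that $f^n_\xi(0)=0$. The real linear map $\xi\mapsto f^n_\xi(\frac12)$ is injective. After a linear change of the parameter $\xi$, which composes the associated mapping $U_n$ with an invertible matrix, we have $f^n_\xi(\frac12)=\xi_1+i\xi_2$. We may also assume $|\xi_n|=1$ and $\xi_n\to\xi_\infty$.

By (Q4), applied first in $B_1(0)$ and then along chains of overlapping disks of radius $\frac14$, the $f_\xi^n$ with $|\xi|=1$ are locally uniformly bounded. By (Q2), a subsequence converges to a linear family $\{f_\xi\}$ on the plane, whose members are one--to--one in every disk of radius $\frac12$. By Lemma \ref{loc}, the associated mapping $U=\lim U_n$ is locally one--to--one.

In fact $U$ is one--to--one. If $U(a)=U(b)=y$ with $a\ne b$, then $U$ has degree $\pm1$ at $y$ on two disjoint disks about $a$ and $b$. The same holds for $U_n$ when $n$ is large, contradicting its injectivity. By Lemma \ref{liou}, $f_{\xi_\infty}$ is one--to--one in the plane. By (Q3), $f^n_{\xi_n}$ is one--to--one in $B_2(0)$ for large $n$, a contradiction.
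\end{proof}

Now let $\sigma$ and $U$ be as in Theorem \ref{C}. Positive constants $C,c$ will depend only on $K$. Let
\[
S(x)=\Big(\frac{\sigma(x)+\sigma(x)^T}{2K}\Big)^{1/2},\qquad E(x,r)=x+rS(x)B .
\]
Then $B_{r/K}(x)\subset E(x,r)\subset B_r(x)$ and $|S(x)-S(y)|\le C\omega(|x-y|)$. Whenever $r<d(x)$, define
\begin{gather*}
A(x,r)=\mean_{E(x,r)}DU,\qquad \Gamma(x,r)=\mean_{E(x,r)}DU\,DU^T,\\
j(x,r)=\max\big\{|\det A(x,r)|,\ \delta\sqrt{\det\Gamma(x,r)}\big\},
\end{gather*}
where $\delta\in(0,1)$ will be fixed below. Note that $\Gamma\xi\cdot\xi$ is the mean of $|\nabla u_\xi|^2$, so $j>0$. Also $AA^T\le\Gamma$, so $j\le\sqrt{\det\Gamma}$. If $U$ is replaced by $MU$, with $M$ an invertible matrix, then $j$ is multiplied by $|\det M|$. Set $\lambda=\kappa/16$.

\begin{lemma}\label{step}
One can choose $\delta$, depending only on $K$, so that the following holds. If $0<r\le\lambda d(x)$ and $t:E(x,r)\to[r/2,2r]$ is continuous, then
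\begin{gather}
|\log j(x,r)-\log j(x,r/2)|\le C\omega(8r),\label{scale}\\
\log j(x,r)\ge\mean_{y\in E(x,r)}\log j(y,t(y))-C\omega(8r).\label{super}
\end{gather}
\end{lemma}
\begin{proof}
Put $R=8r$. Replacing $U$ by $MU$, we may assume that $|\nabla u_\xi|^2$ has mean one over $B_R(x)$ for every unit vector $\xi$. Below, $y\in E(x,r)$ and $t\in[r/2,2r]$, so that $E(y,t)\subset B_{3r}(x)$.

By Proposition \ref{koebe}, each $f_\xi$ is quasiconformal in $B_{2R}(x)$. By \eqref{qr}, the integral of $|\nabla u_\xi|^2$ over a subset of this disk is comparable to the area of its image under $f_\xi$. Hence (Q4) gives
\begin{equation}\label{gram}
cI\le\Gamma(y,t)\le CI .
\end{equation}
Once $\delta$ is fixed, this yields $|\log j(y,t)|\le C$. So both inequalities are trivial when $\omega(R)$ exceeds a constant $\varepsilon_0=\varepsilon_0(K)\in(0,1]$, to be chosen. Assume then that $\omega(R)\le\varepsilon_0$.

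Let $H$ solve, in $B_R(x)$, the equation with the constant matrix $\sigma(x)$, with $H-U\in W^{1,2}_0$. The energy estimate and the interior estimates for constant coefficients give
\begin{equation}\label{frozen}
\mean_{B_R(x)}|DU-DH|^2\le C\omega(R)^2,\qquad \sup_{B_{R/2}(x)}\big(|DH|+R|D^2H|\big)\le C .
\end{equation}
The mapping $z\mapsto H(x+S(x)z)$ is harmonic, so $DH(y)$ is the mean of $DH(y+tS(x)z)$ over $z\in B$. Replacing $S(x)$ by $S(y)$, and then $H$ by $U$, we obtain from \eqref{frozen}
\begin{equation}\label{AH}
|A(y,t)-DH(y)|\le C\omega(R).
\end{equation}

We claim that there is $c_0=c_0(K)>0$ such that, if $\varepsilon_0$ is small, then
\begin{equation}\label{nondeg}
|\det DH|\ge c_0\quad\text{in }B_r(x).
\end{equation}
Otherwise, rescaling to $x=0$ and $R=1$, we find coefficients $\sigma_n$ converging uniformly in $B_1(0)$ to a constant matrix $\sigma_\infty$, solutions $u_n=\xi_n\cdot U_n$ with $|\xi_n|=1$, and points $y_n\in B_{1/8}(0)$ such that $h_n=\xi_n\cdot H_n$ satisfies $\nabla h_n(y_n)\to0$. The corresponding mappings $f_n$ are $2K$--quasiconformal in $B_2(0)$, and $|f_n(B_1(0))|$ is bounded above and below. We may assume $f_n(0)=0$. By (Q2) and (Q4), a subsequence converges uniformly in $B_1(0)$ to a homeomorphism $f$.

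By \eqref{frozen}, $h_n-u_n\to0$ in $W^{1,2}_0(B_1(0))$. So $h_n\to{\rm Re}\,f$ in $C^1_{loc}(B_1(0))$. Thus ${\rm Re}\,f$ is a nonconstant solution of the equation with matrix $\sigma_\infty$, and it has a critical point. Its level set through that point consists locally of at least four rays. But this level set is the preimage of a line under $f$, hence locally an arc. This proves \eqref{nondeg}.

Using \eqref{gram}, fix $\delta$ so that $\delta\sqrt{\det\Gamma(y,t)}\le c_0/2$. Then reduce $\varepsilon_0$ so that \eqref{AH} gives $|\det A(y,t)-\det DH(y)|\le c_0/2$. It follows that $j(y,t)=|\det A(y,t)|$, and that
\begin{equation}\label{jH}
\big|\log j(y,t)-\log|\det DH(y)|\big|\le C\omega(R).
\end{equation}
Taking $y=x$ proves \eqref{scale}.

Finally, write $H(x+S(x)z)=g_1(z)+\overline{g_2(z)}$ for $|z|<r$, with $g_1,g_2$ holomorphic. By \eqref{nondeg} we may assume $|g_1'|>|g_2'|$, the opposite case being symmetric. Up to a constant, $\log|\det DH|$ equals $\log|g_1'|^2+\log(1-|g_2'/g_1'|^2)$, which is superharmonic in $z$. Therefore $\log|\det DH(x)|$ is at least the mean of $\log|\det DH|$ over $E(x,r)$. Together with \eqref{jH}, this proves \eqref{super}.
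\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $DU$ is continuous and $\delta<1$, we have $j(x,r)\to|\det DU(x)|$ as $r\to0$. Put $L(x)=\log j(x,\lambda d(x))$, a continuous function in $B$. Summing \eqref{scale} over $r=2^{-k}\lambda d(x)$, $k\ge0$, we find that $\det DU(x)\ne0$ and
\begin{equation}\label{LJ}
\big|L(x)-\log|\det DU(x)|\big|\le C\sum_{k\ge1}\omega(2^{-k}d(x))\le C\int_0^{d(x)}\frac{\omega(t)}t\,dt .
\end{equation}
Write $E_x=E(x,\lambda d(x))$. By \eqref{super}, with $t(y)=\lambda d(y)$,
\begin{equation}\label{Lsuper}
L(x)\ge\mean_{E_x}L-C\omega(d(x)/2).
\end{equation}

We absorb the error with the barrier
\[
\beta(s)=\int_0^2\min\{s,t\}\,\frac{\omega(t)}{t^2}\,dt .
\]
It is nondecreasing, $0\le\beta\le\mathcal I$, and $\beta''(s)=-\omega(s)/s^2$ in $(0,2)$. Fix $x$, write $d=d(x)$, and choose a unit vector $e$ with $e\cdot x=|x|$. For $y\in E_x$ we have $d(y)\le d+\tau$, where $\tau=e\cdot(x-y)$ and $|\tau|\le d/2$. By Taylor's formula,
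\[
\beta(d(y))\le\beta(d)+\beta'(d)\,\tau-\frac{2\,\omega(d/2)}{9d^2}\,\tau^2 .
\]
Over $E_x$, the mean of $\tau$ is zero and that of $\tau^2$ is at least $\lambda^2d^2/(4K^2)$. Hence
\[
\mean_{E_x}\beta\circ d\le\beta(d)-c\,\omega(d/2).
\]
By \eqref{Lsuper}, for a suitable $C_1=C_1(K)$ the continuous function $L_1=L+C_1\,\beta\circ d$ satisfies $L_1(x)\ge\mean_{E_x}L_1$ for all $x\in B$. If it attains its infimum in $B$, it is therefore constant. In any case, $\inf_BL_1=\liminf_{|x|\to1}L_1$.

The right side of \eqref{LJ} is at most $C\mathcal I$ and tends to zero as $|x|\to1$. Since $0\le\beta\le\mathcal I$, we conclude that
\[
\inf_B\log|\det DU|\ge\inf_BL_1-(C+C_1)\mathcal I\ge\liminf_{|x|\to1}\log|\det DU(x)|-(C+C_1)\mathcal I .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $P=e^{i\theta}$, let $n$ be the outer normal to $D$ at $\Phi(P)$. Then
\begin{equation}\label{detn}
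\det DU(P)=\Big|\frac{d\Phi}{d\theta}\Big|\,\partial_\nu u_n(P).
\end{equation}
If $(P,\xi)$ is a concave pair, then $\xi=-n$. So (a) follows from Theorems \ref{Bth} and \ref{C}.

In (b) the necessity is clear. Conversely, assume the stated condition. At the image of a concave point, $D$ has no local supporting line. So (a) applies, and $U(\overline B)=\overline D$. If $D$ has a local supporting line at $\Phi(P)$, then $u_n$ has a local maximum at $P$ relative to $\overline B$. By Lemma \ref{hopf} and \eqref{detn}, $\det DU(P)>0$. Thus $\det DU>0$ on all of $\partial B$, and Theorem \ref{C} completes the proof.
\end{proof}

\section{Sharpness}\label{S5}

The first example shows that, for general $\Phi$, condition (ii) of Theorem \ref{A} cannot be replaced by the inequality $\det DU\ge0$ on $\partial B$, even for harmonic polynomials.

\begin{example}\label{ex1}
The harmonic mapping
\[
V(x)=\big(x_1-x_1^2+x_2^2,\ 2x_2(1-x_1)\big)
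\]
satisfies $\det DV=6(1-x_1)$ on $\partial B$, which is positive except at $P_0=(1,0)$. It is not one--to--one, since $V(0)=V(P_0)$.

Yet $\Phi=V|_{\partial B}$ is one--to--one. With $s=x_1$, its first component is $1+s-2s^2$. Its second component has the sign of $x_2$, and its square is $4(1-s)^2(1-s^2)$. If $s<s'$ give the same first component, then $s+s'=\frac12$. So $|s|<s'$, and the second components differ in modulus. Moreover, $\Phi$ preserves orientation, because it carries the upper half circle through the upper half plane from $(0,0)$ to $(-2,0)$. Differentiating in $\theta$, we find
\[
\det(\Phi',\Phi'')=2(1-\cos\theta)(5+2\cos\theta+2\cos^2\theta).
\]
Hence no point other than $P_0$ is concave.
\end{example}

The next construction is a variable exponent version of Meyers' example \cite{Me}; see also \cite{AN15}.

\begin{proposition}\label{sharp}
For every $K>1$ there is $c>0$ with the following property. Let $\omega:[0,2]\to[0,1]$ be continuous, concave and nondecreasing, with $\omega(0)=0$, and let $\mathcal I=\int_0^2\omega(t)\,dt/t\in[0,+\infty]$.
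\begin{enumerate}
\item[(a)] There are $\sigma$ satisfying \eqref{ell}, with modulus of continuity $\omega$, and a $\sigma$--harmonic homeomorphism $U\in C^1(\overline B;\R^2)$, such that $U(x)=x$ and $\det DU=1$ on $\partial B$, while $\det DU(0)\le e^{-c\mathcal I/4}$. In particular, $\det DU(0)=0$ if $\mathcal I=\infty$.
\item[(b)] If $\mathcal I=\infty$, there are $\sigma$ as in {\rm(a)} and a homeomorphism $\Phi$ such that the solution of \eqref{main} is not one--to--one, although $\partial_\nu u_\xi(P)=0$ for every concave pair.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\epsilon(r)=c\,\omega(r)(1-r)$ for $r\le1$, and $\epsilon(r)=0$ for $r>1$. With $e=x/|x|$ and $\epsilon=\epsilon(|x|)$, define
\[
X(x)=x\exp\Big(-\int_{|x|}^\infty\frac{\epsilon(t)}t\,dt\Big),\qquad \sigma_0=\frac{e\otimes e}{1+\epsilon}+(1+\epsilon)\,Je\otimes Je .
\]
Then $X$ is a $C^1$ homeomorphism of the plane, equal to the identity outside $B$, and
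\[
DX=\frac{|X|}{|x|}(I+\epsilon\,e\otimes e),\qquad \sigma_0=\det DX\,(DX^TDX)^{-1}.
\]
So $h\circ X$ solves the equation with matrix $\sigma_0$ whenever $h$ is harmonic. By concavity, $\omega$ is subadditive and $\omega(t)/t$ is nonincreasing. Hence $|\sigma_0(x)-\sigma_0(y)|\le C_0c\,\omega(|x-y|)$ on $\overline B$, with $C_0$ an absolute constant. For small $c$, the matrix $\sigma_0$ satisfies \eqref{ell} and has modulus $\omega$. Using concavity again,
\[
\det DX(0)=\exp\Big(-2\int_0^1\frac{\epsilon(t)}t\,dt\Big)\le\exp\Big(-c\int_0^{1/2}\frac{\omega(t)}t\,dt\Big)\le e^{-c\mathcal I/4}.
\]
Taking $U=X$ proves (a).

For (b), let $M(z)=(1-z)/(1+z)$, which maps $B$ onto the right half plane and $P_0$ to $0$. Let $\chi=M^{-1}\circ X\circ M$. This is a homeomorphism of $\overline B$ which fixes $P_0$ and is the identity where $x_1\le0$. Since $\mathcal I=\infty$, we have $D\chi(P_0)=0$.

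With $V$ as in Example \ref{ex1}, the mapping $U=V\circ\chi$ is $\sigma$--harmonic for $\sigma=O^T(\sigma_0\circ M)O$, where $O=DM/|M'|$ is a rotation. We have $\sigma=I$ where $x_1\le0$, and $M,O$ are smooth on the closed right half disk. So $\sigma$ has modulus $\omega$ if $c$ is small enough. The mapping $U$ is not one--to--one, no point other than $P_0$ is concave, and $DU(P_0)=0$.
\end{proof}

We finally turn to the conjecture stated at the end of \cite{K11}. Let $\sigma=I$, let $\gamma$ be Dini smooth, and let the homeomorphism $\Phi$ have bounded variation. The conjecture asserts that $U$ is a diffeomorphism of $B$ onto $D$ if and only if the radial limit of $\det DU$ is nonnegative almost everywhere on $\partial B$.

\begin{proposition}
The conjecture fails for every non--convex Dini smooth $D$. It holds when $\Phi$ is Lipschitz continuous.
\end{proposition}
\begin{proof}
We regard $\Phi$ as a function of $\theta$. If $D$ is not convex, there are $a,b\in\gamma$ and $s\in(0,1)$ with $sa+(1-s)b\notin\overline D$. Following Choquet \cite{Ch}, take $\Phi$ close to $a$ on an arc of length nearly $2\pi s$, and close to $b$ on an arc of length nearly $2\pi(1-s)$. Then $U(0)$, which is the mean of $\Phi$, lies outside $\overline D$. This can be done with $\Phi$ equal to the arclength parametrization composed with a continuous, strictly increasing, singular function. Then $\partial_\theta U$ is the Poisson integral of a singular measure, so its radial limit is zero almost everywhere. Its conjugate $r\partial_rU$ has finite radial limits almost everywhere. Thus the radial limit of $\det DU$ vanishes almost everywhere, although $U(B)\not\subset D$.

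Now let $\Phi$ be Lipschitz. Only sufficiency needs a proof. With $n(\theta)$ the outer normal to $D$ at $\Phi(\theta)$, put
\[
T(\theta)=\frac1{4\pi}\int_{-\pi}^{\pi}\frac{n(\theta)\cdot(\Phi(\theta)-\Phi(\theta+t))}{\sin^2(t/2)}\,dt .
\]
If $\omega_\gamma$ is the modulus of continuity of the tangent to $\gamma$, the integrand is bounded by $C\omega_\gamma(C|t|)/|t|$. So $T$ is continuous, by dominated convergence. The radial limit of $\det DU$ equals $|\Phi'|\,T$ almost everywhere \cite[Lemma 3.1]{K11}. Since $\Phi$ is Lipschitz and one--to--one, $\Phi'\ne0$ on a subset of positive measure of every arc. The hypothesis therefore gives $T\ge0$ on a dense set, hence everywhere. For a concave pair $(e^{i\theta},\xi)$ we have $\xi=-n(\theta)$, and \eqref{ellform} gives $\partial_\nu u_\xi(e^{i\theta})=-T(\theta)\le0$. Theorems \ref{Bth} and \ref{C} now apply.
\end{proof}

\end{document}
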